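# The levels $H$ for which $\mathscr X_H$ is regular

Claude

*Autonomous unpublished manuscript*

**Abstract.** To each open subgroup $H\subset \mathrm{GL}_2(\widehat{\mathbb Z})$, Deligne and Rapoport attach a normal modular stack $\mathscr X_H$ over $\mathbb Z$. Česnavičius proved that it is regular for $H=\Gamma_0(n)$. We determine all $H$ for which it is regular over $\mathbb Z[\frac16]$, and away from the supersingular points we do so over $\mathbb Z$. The ordinary locus is always regular, whereas the cusps need not be. At the supersingular points, the answer consists of reflection groups of Chevalley–Shephard–Todd type, two infinite families of wild dihedral type, and one further group of level $p^2$ for each $p\ge5$.

## 1. Introduction

**1.1. The regularity problem.** For an open subgroup $H\subset\mathrm{GL}_2(\widehat{\mathbb Z})$, the stack $\mathscr X_H$ is the normalization of $\mathscr X(1)$ in the stack of elliptic curves with level $H$ structure in characteristic $0$ [DR73, IV.3.3]. Česnavičius gave a modular description of $\mathscr X_{\Gamma_0(n)}$ and deduced its regularity [Čes17, Theorems 1.5 and 5.13]. He remarked that regularity is not known for general $H$ [Čes17, §4.1].

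We decide this question in terms of the group $H$. If $\Gamma(n)\subset H$, then $\mathscr X_H$ is regular if and only if $\mathscr X(n)\to\mathscr X_H$ is flat. Our results therefore also tell us when the flatness required in [Čes17, Theorem 4.5.1] can hold.

**1.2. Reflections and rectangular groups.** We fix a prime $p$ and set
$$K:=H\cap\mathrm{GL}_2(\mathbb Z_p).$$
We write $h=h_ph^p$ for the decomposition of $h\in\mathrm{GL}_2(\widehat{\mathbb Z})$ into its components at $p$ and away from $p$.

Let $V:=\mathbb Q_p^2$. A *reflection* is a $g\in\mathrm{GL}(V)$ with $\operatorname{rank}(g-1)\le1$; it may have infinite order. For a line $L\subset V$, we set
$$K(L):=\{g\in K:(g-1)V\subset L\},$$
and likewise for other groups. A compact open subgroup $P\subset\mathrm{GL}(V)$ is *rectangular* if for some basis $v,v'$ of $V$ the orbit of the pair is the product of the orbits:
$$P\cdot(v,v')=Pv\times Pv'.$$
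Examples are $\Gamma(p^r)$, $\Gamma_1(p^r)$, and $\Gamma_0(p^r)$ for $r\ge1$. A rectangular group is the product of the stabilizers of $v$ and $v'$, so it is generated by reflections.

**Theorem 1.3.** *Let $p$ be any prime.*

(a) *The stack $\mathscr X_H$ is regular at every ordinary point of characteristic $p$.*

(b) *If $p$ is odd, then $\mathscr X_H$ is regular at all cusps of characteristic $p$ if and only if $h_p\in H$ for every $h\in H$ such that $h_p$ is a reflection and $h^p$ is unipotent.*

(c) *If $p=2$, then $\mathscr X_H$ is regular at all cusps of characteristic $2$ if and only if for every line $L$ there is a vector $v\notin L$ with $\det(\operatorname{Stab}_{K(L)}(v))=\det K(L)$.*

**1.4. The exceptional groups.** Let $p\ge5$. For a nonzero $\kappa\in p\mathbb Z_p$, we consider the group
$$\Delta_\kappa:=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\mathrm{GL}_2(\mathbb Z_p):\ a\equiv\pm1\bmod p,\quad (c,d)\equiv\Big(\kappa ab,\ 1+\frac{\kappa b^2}2\Big)\bmod p\kappa\right\}.$$
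Its image modulo $p$ is dihedral of order $2p$.

Next, we identify $\mathbb Z_p^2$ with the unramified quadratic ring $\mathbb Z_{p^2}$ and let $\sigma$ be the Frobenius. The endomorphisms that are self-adjoint for the norm form make up the lattice $\mathfrak s:=\mathbb Z_p\oplus\mathbb Z_{p^2}\sigma$. We set
$$\Sigma:=\big(1+p\,\mathfrak s+p^2M_2(\mathbb Z_p)\big)\rtimes\big(\mu_{p+1}\rtimes\langle\sigma\rangle\big).$$

**Theorem 1.5.** *Let $p\ge5$. The stack $\mathscr X_H$ is regular at one (equivalently, at every) supersingular point of characteristic $p$ if and only if one of the following holds:*

(i) *$K\supset\mathrm{SL}_2(\mathbb Z_p)$;*

(ii) *$K$ is generated by reflections and has a rectangular normal subgroup of index prime to $p$;*

(iii) *$K$ is $\mathrm{GL}_2(\mathbb Q_p)$-conjugate to $\Delta_\kappa$ or to $\pm\Delta_\kappa$ for some $\kappa$;*

(iv) *$K$ is conjugate to $\Sigma$.*

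*For $p=2$ and $p=3$, each of (i) and (ii) is still sufficient, and generation by reflections is still necessary.*

**1.6. The scope of the results.** Together, the two theorems decide the regularity of $\mathscr X_H$ over $\mathbb Z[\frac16]$ with no hypothesis on $H$. They decide it over $\mathbb Z$ whenever the groups $K$ at $2$ and $3$ satisfy (i) or (ii). This covers every $H$ of level prime to $6$, and it recovers the regularity of $\mathscr X_0(n)$ for every $n$ (Example 3.6).

We do not obtain the full list at the supersingular points of characteristics $2$ and $3$. Remark 5.4 shows that the list is longer at $3$.

**1.7. Previous work and reliance on the literature.** Katz and Mazur proved regularity away from the cusps for the classical levels and for certain quotients [KM85, 5.1.1 and §§7.5–7.6]. Regularity of the compactified stacks for classical levels and their mixtures is treated in [DR73], [Con07], and [Čes17]. Kondo and Yasuda found sufficient conditions in the analogous setting of Drinfeld modular schemes [KY20]. Edixhoven and Parent constructed regular models for the Cartan subgroups of prime level and their normalizers [EP22]. We are not aware of an earlier classification.

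The sufficiency of (i) and (ii) rests on familiar tools: norms of parameters as in [KM85, §7.5], and Serre's local form of the Chevalley–Shephard–Todd theorem [Ser68]. The use of purity to force generation by reflections also goes back to [Ser68]. We describe cusps by the Tate curve as in [KM85, Ch. 10]. Testing a splitting against the inverse different is a device from modular invariant theory [Bro05]. What is new is Theorem 1.3 in this generality, the groups in (iii) and (iv), and the completeness of the list.

**1.8. Notation and conventions.** We let $\mathcal O$ be the ring of Witt vectors of $k:=\overline{\mathbb F}_p$. For an open $U\subset\mathbb Z_p^\times$, we set $\mathcal O_U:=\mathcal O[\mu_{p^\infty}]^U$. We write $\Lambda:=\mathbb Z_p^2$, $G:=\mathrm{GL}(\Lambda)$, and $G_r:=1+p^r\operatorname{End}\Lambda$, and $\operatorname{val}$ denotes the $p$-adic valuation. For a local ring $S$, we set $T(S):=\mathfrak m_S/\mathfrak m_S^2$. A *parameter* is an element of $\mathfrak m_S\setminus\mathfrak m_S^2$. Lengths are denoted by $\ell$.

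## 2. Ordinary points and cusps

In this section we prove Theorem 1.3 by computing the local rings explicitly. First we record the facts on rings of invariants that are used throughout.

**Lemma 2.1.** *Let $S$ be a complete regular local $\mathcal O$-algebra of dimension $2$ with residue field $k$, and let $\Gamma$ be a finite group of $\mathcal O$-automorphisms of $S$.*

(a) *Elements $x,y\in\mathfrak m_{S^\Gamma}$ generate $\mathfrak m_{S^\Gamma}$ if and only if $\ell(S/(x,y))=\#\Gamma$.*

(b) *Suppose that $p\nmid\#\Gamma$. Then $\Gamma$ acts faithfully on $T(S)$. A nontrivial element lies in the inertia group of at most one height $1$ prime, and such a prime is generated by a parameter. If the inertia groups of the height $1$ primes generate $\Gamma$, then $S^\Gamma$ is regular, with parameters whose leading forms are basic invariants of $\Gamma$ in $\operatorname{Sym}T(S)$.*

*Proof.* Both rings are normal of dimension $2$, hence Cohen–Macaulay. The formula for multiplicities in a finite extension gives $\ell(S/(x,y))=\#\Gamma\cdot\ell(S^\Gamma/(x,y))$, whence (a).

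For (b), given $\gamma\in\Gamma$, choose generators $x,y$ of $\mathfrak m_S$ that are eigenvectors of $\gamma$. Since $S$ is a quotient of $\mathcal O[[x,y]]$, a nontrivial $\gamma$ moves at least one of them. A prime with $\gamma$ in its inertia group contains each one that is moved. This proves the first two claims and shows that inertia elements of height $1$ primes are pseudo-reflections on $T(S)$. The basic invariants supplied by the Chevalley–Shephard–Todd theorem lift to $S^\Gamma$ by averaging. They are coprime and the product of their degrees is $\#\Gamma$, so (a) applies. ∎

**2.2. Local monodromy.** Let $C$ be the completed strict local ring of $\mathscr X(1)$ at a $k$-point. Let $J\subset\mathrm{GL}_2(\widehat{\mathbb Z})$ be the Galois group of the torsion points over $\operatorname{Frac}C$. For an open $I\subset J$, let $C_I$ be the normalization of $C$ in the fixed field of $I$. By excellence, the completed strict local rings of $\mathscr X_H$ above $C$ are the $C_I$ with $I=J\cap gHg^{-1}$ and $g\in \mathrm{GL}_2(\widehat{\mathbb Z})$.

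At an ordinary point $C=\mathcal O[[q-1]]$ by Serre–Tate theory, and at the cusp $C=\mathcal O[[q]]$. In both cases the torsion field is generated by the $\zeta_m$ and the $q^{1/m}$. The group $J$ consists of the matrices $\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)$ with $a\in\mathbb Z_p^\times$, where $b\in\mathbb Z_p$ in the first case and $b\in\widehat{\mathbb Z}$ in the second. It acts by $\zeta\mapsto\zeta^a$ on $\mu_{p^\infty}$ and by $q^{1/m}\mapsto\zeta_m^bq^{1/m}$.

Given $I$, we set $U:=\det I$ and let $n$ be the index of the unipotent part of $I$ in that of $J$. Then $I$ acts on $t:=q^{1/n}$ through a continuous cocycle $c\colon U\to\mu_\infty$ with values in the group of all roots of unity. For large $r$, the ring $C_I$ is
$$\mathcal O[\zeta_{p^r}][[t-1]]^U\quad\text{at an ordinary point,}\qquad \mathcal O[\zeta_{p^r}][[t]]^U\quad\text{at a cusp.}$$
By Hilbert's Theorem 90, $c(a)=\theta/a(\theta)$ for some $\theta\in\operatorname{Frac}(\mathcal O[\mu_{p^\infty}])^\times$, so $\theta t$ is invariant.

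**Lemma 2.3.** (a) *The group $H^1(U,\mu_{p^\infty})$ vanishes unless $p=2$ and $U=\pm(1+2^e\mathbb Z_2)$ with $e\ge2$. In that case it has order $2$, and its nonzero class is given by $\theta=1+\zeta_{2^e}$.*

(b) *The class $[c]\in H^1(U,\mu_\infty)$ vanishes if and only if $\operatorname{val}\theta$ lies in the value group of $\mathcal O_U$.*

*Proof.* If $U$ is topologically generated by $a$, then $a-1$ is surjective on $\mu_{p^\infty}$, so $H^1$ vanishes. In the remaining case, inflation–restriction identifies it with $H^1(\pm1,\mu_{2^e})=\mu_{2^e}/\mu_{2^e}^2$. This gives (a).

The class of $\operatorname{val}\theta$ modulo the value group is additive in $[c]$. By (a), it detects the $p$-primary part. If $c$ has values of order prime to $p$ and $\theta$ is a unit, then $c$ is trivial in $k$, hence trivial. ∎

**Proposition 2.4.** *At an ordinary point, $C_I$ is regular. At a cusp, it is regular if and only if $[c]=0$.*

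*Proof.* If $[c]=0$, we may take $\theta$ to be a root of unity, of $p$-power order in the ordinary case. Then $C_I$ is $\mathcal O_U[[\theta t-1]]$ or $\mathcal O_U[[\theta t]]$.

Suppose that $[c]\ne0$ at an ordinary point. Then we are in the exceptional case of Lemma 2.3(a). Put $\zeta:=\zeta_{2^e}$. After we multiply $t$ by a $2$-power root of unity, $C_I$ is the ring of invariants of $\mathcal O[\zeta][[t-1]]$ under the involution $(\zeta,t)\mapsto(\zeta^{-1},\zeta t)$. The invariants $(1+\zeta)t$ and $(t-1)(\zeta t-1)$ generate an ideal of colength $2$, so Lemma 2.1(a) applies.

Suppose that $[c]\neq0$ at a cusp. Let $\pi$ be a uniformizer of $\mathcal O_U$, and scale $\theta$ so that $0<\operatorname{val}\theta<\operatorname{val}\pi$. Let $i>0$ be least such that $\upsilon t^i$ is invariant for some unit $\upsilon\in\mathcal O[\zeta_{p^r}]$. Then $i\ge2$. The ring $C_I$ is the product of its $t$-graded pieces. The elements $\pi$, $\theta t$, $\upsilon t^i$ have distinct degrees, and the valuations of their coefficients show that none lies in $\mathfrak m_{C_I}^2$. Hence $\dim T(C_I)\ge3$. ∎

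*Proof of Theorem 1.3.* It remains to translate the vanishing of $[c]$ at the cusps. The prime-to-$p$ part of $[c]$ vanishes if and only if $h^p\in I$ for every $h\in I$. The elements that are conjugate into $J$ are those with $h_p$ a reflection and $h^p$ unipotent. With Lemma 2.3(a), this proves (b).

For $p=2$, the group $J$ is the product of a pro-$2$ group and a group of odd order, so $I$ decomposes in the same way. Its $2$-part is conjugate to some $K(L)$, and every $L$ occurs. The class $[c]$ vanishes if and only if there is an $x\in\mathbb Q_2$ with $b\equiv(1-a)x\bmod n\mathbb Z_2$ on this $2$-part. Equivalently, the stabilizer of the vector $(x,1)$ has determinant $U$. This proves (c). ∎

**Example 2.5.** The stack $\mathscr X_{\pm\Gamma_1(8)}$ has a singular cusp in characteristic $2$. Indeed, for $L=\mathbb Q_2\cdot(1,4)$, the group $K(L)$ consists of the matrices $\left(\begin{smallmatrix}1+x&y\\4x&1+4y\end{smallmatrix}\right)$ with $x\equiv0$ or $-2\bmod8$ and $y\in\mathbb Z_2$. It has full determinant. A determinant $\equiv3\bmod4$ forces $\operatorname{val}(y/x)\ge-1$, and a determinant $\equiv5\bmod8$ forces $\operatorname{val}(x/y)\ge3$. On the stabilizer of a vector, however, the ratio $x:y$ is constant.

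## 3. Regular quotients at the supersingular points

We now set up the supersingular local rings and show that each of the conditions (i)–(iii) of Theorem 1.5 implies regularity.

**3.1. The Lubin–Tate tower.** Let $A_0\simeq\mathcal O[[t]]$ be the deformation ring of a supersingular elliptic curve over $k$, let $E$ be the universal curve, and let $X$ be a coordinate on its formal group. For odd $p$, we arrange that $[-1]X=-X$. Let $A_r$ be the $A_0$-algebra of Drinfeld bases $\Lambda/p^r\to E[p^r]$. Let $X_v\in A_r$ be the coordinate of the image of $v\in\Lambda$. We use the following standard facts for $r\ge1$ ([Dri74, §4], [KM85, §§1.11–1.12, 5.3, 13.7]).

1. The ring $A_r$ is regular local of dimension $2$, and $v\mapsto X_v$ identifies $\Lambda\otimes k$ with $T(A_r)$. It is generically Galois over $A_0$ with group $G/G_r$, where $gX_v=X_{gv}$, and it is étale away from $p$. The Weil pairing gives $\zeta_{p^r}\in A_r$, on which $G$ acts through $\det$.

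2. The height $1$ primes above $p$ are the $(X_v)$ with $v$ primitive. They correspond bijectively to the lines modulo $p^r$. The inertia group of $(X_v)$ is the image of $G(\mathbb Q_pv)$.

3. Over the strict Henselization $C$ of $A_0$ at $(p)$, the group $E[p^r]$ is an extension of $\mathbb Z/p^r$ by $\mu_{p^r}$, given by a unit $q$. The strict Henselization of $A_r$ at $(X_v)$ is $(C\otimes_{\mathcal O}\mathcal O[\zeta_{p^r}])[t_r]/(t_r^{p^r}-q)$, with inertia acting as in §2.2.

4. The automorphism group of the formal group over $k$ contains a cyclic group $\Theta$ of order $p^2-1$. It acts $\mathcal O$-linearly on $A_r$ and commutes with $G$. There is a faithful character $\psi\colon\Theta\to k^\times$ with $\lambda(X_v)/X_v\equiv\psi(\lambda)\bmod\mathfrak m_{A_r}$. We write $\Theta_e$ for the subgroup of order $e$. The group $\Theta_{p+1}$ has reduced norm $1$, so it fixes $\zeta_{p^r}$.

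For an open subgroup $K\subset G$, we set $R_K:=A_r^K$ for large $r$. By §2.2, here with $J=G$, all the completed strict local rings of $\mathscr X_H$ at supersingular points of characteristic $p$ are isomorphic to $R_{H\cap G}$.

**Lemma 3.2.** *If $R_K$ is regular, then $K$ is generated by reflections.*

*Proof.* The subgroup $K'$ generated by the reflections is normal, and it is open because $G_r$ is rectangular. By 3.1(1)–(2), $R_K\to R_{K'}$ is unramified in codimension $1$. By purity of the branch locus it is étale, hence an isomorphism. ∎

For a primitive $v\in\Lambda$ and large $r$, we set
$$x_v:=\prod_{u\in Kv\bmod p^r}X_u\in R_K.$$
For an arbitrary nonzero $v\in V$, we first scale $v$ by a power of $p$ to make it primitive.

**Proposition 3.3.** *Let $v,v'$ be a basis of $V$. For large $r$, the elements $x_v,x_{v'}$ generate $\mathfrak m_{R_K}$ if and only if $K\cdot(v,v')=Kv\times Kv'$.*

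*Proof.* Take $v,v'$ primitive and put $i:=\operatorname{val}\det(v,v')$. For large $r>i$, the orbit $K\cdot(v,v')$ is a union of cosets of $(p^r\Lambda)^2$. Comparison of volumes shows that there are $p^{-2i}[K:G_r]$ of them.

Each $(u,u')$ in the orbit has the form $(e_1,ae_1+p^ie_2)$ for a basis $e_1,e_2$ of $\Lambda$, so $(X_u,X_{u'})=(X_{e_1},X_{p^ie_2})$. By the Drinfeld condition, $X_{p^ie_2}$ is a unit multiple of $\prod X_{e_2+z}$, where $z$ ranges over $p^{r-i}\Lambda/p^r\Lambda$. Thus $\ell(A_r/(X_u,X_{u'}))=p^{2i}$.

The length of $A_r/(x_v,x_{v'})$ is the sum of the positive, possibly infinite, numbers $\ell(A_r/(X_u,X_{u'}))$ over all of $Kv\times Kv'$ modulo $p^r$. The orbit alone contributes $[K:G_r]$. We conclude by Lemma 2.1(a). ∎

**Corollary 3.4.** *For any $p$, each of the conditions (i) and (ii) implies that $R_K$ is regular.*

*Proof.* In case (i), $R_K=A_0\otimes_{\mathcal O}\mathcal O_{\det K}$. In case (ii), let $P$ be the rectangular subgroup. Then $R_P$ is regular by Proposition 3.3. By 3.1(2), Lemma 2.1(b) applies to the action of $K/P$ on $R_P$. ∎

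**Proposition 3.5.** *If $K$ is conjugate to $\Delta_\kappa$ or $\pm\Delta_\kappa$, then $R_K$ is regular.*

*Proof.* We write matrices in a basis $v_1,v_2$ in which $K$ equals the stated group. Put $\Lambda_1:=\langle v_1,v_2\rangle$ and
$$P_1:=1+\operatorname{Hom}(\Lambda_1,\langle pv_1,p\kappa v_2\rangle),\quad g:=\left(\begin{smallmatrix}1&1\\\kappa&1+\kappa/2\end{smallmatrix}\right),\quad s_1:=\left(\begin{smallmatrix}-1&0\\0&1\end{smallmatrix}\right),\quad s_2:=-s_1.$$
The quotient $K/P_1$ is $\langle g,s_1\rangle$ or $\langle g,s_1,s_2\rangle$, of order $2p$ or $4p$. In it, $g$ has order $p$ and each $s_i$ inverts $g$.

For independent primitive vectors of $\Lambda_1$, the group $P_1$ is rectangular exactly when they form a basis of $\Lambda_1$. This holds for $(v_1,v_2)$ and $(v_2,gv_2)$, but not for $(v_1,gv_1)$. By Proposition 3.3, the elements $x:=x_{v_1}$ and $y:=x_{v_2}$ of $R_{P_1}$ generate its maximal ideal $\mathfrak m$, and
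$$gx\equiv x,\qquad gy\equiv y+cx\pmod{\mathfrak m^2}\qquad\text{with }c\in k^\times.\tag{3.5.1}$$
Moreover, $s_1(x,y)=(-x,y)$ and $s_2(x,y)=(x,-y)$. The line through $gv_1$ has slope $\kappa$, so it is not in the $P_1$-orbit of $\mathbb Q_pv_1$. By 3.1(2), the $p$ primes $(g^ix)$ are therefore distinct.

Consider $f:=\sum_{i=0}^{p-1}g^i(x^3y^{p-1})$. Its leading form is
$$x^3\sum_{i\in\mathbb F_p}(y+icx)^{p-1}=-c^{p-1}x^{p+2}.$$
Since $s_1f=-f$ and $s_1$ acts trivially modulo $x$, the element $x$ divides $f$. Since $gf=f$, so does $\prod_ig^ix$. The quotient $h$ is fixed by $g,s_1,s_2$, and its leading form is a nonzero multiple of $x^2$.

The element $h':=\prod_ig^iy$ is fixed by $g$ and $s_1$ and is negated by $s_2$. Its leading form has degree $p$ and is prime to $x$. The ideals $(h,h')$ and $(h,h'^2)$ thus have colengths $2p$ and $4p$, and Lemma 2.1(a) applies. ∎

**Example 3.6.** Let $H=\Gamma_0(n)$. Each $K$ is rectangular or equal to $G$, and $H$ is the product of its local factors. Only the condition in Theorem 1.3(c) remains. There $K(L)$ consists of the units $1+m$ with $m$ in a lattice in $\operatorname{Hom}(V,L)$, and $\det(1+m)=1+\operatorname{tr}m$. It suffices to take $0\neq v\in\ker m$ for an $m$ whose trace has least valuation. Hence $\mathscr X_0(n)$ is regular.

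## 4. Pro-$p$ levels and Kummer extensions

From now on $p\ge5$. We show in this section that the reflections in an open pro-$p$ group $P\subset G$ generate a group that differs from a rectangular one only by a cyclic quotient. On the level of rings, the difference is the extraction of a root of a single unit.

**4.1. Lie lattices.** An open pro-$p$ subgroup $P\subset\mathrm{GL}(V)$ is torsion-free of dimension $4<p$. By [GK09, Theorems A and B], $\mathfrak p:=\log P$ is a Lie lattice in $\operatorname{End}V$. Moreover, $\exp$ matches its Lie sublattices with the closed subgroups of $P$, and its ideals with the closed normal subgroups. Refining by subgroups of index $p$, we see that $[P:P']\le[\mathfrak p:\log P']$ for every open $P'\subset P$.

We equip $\operatorname{End}V$ with the polarization $\langle x,y\rangle:=\operatorname{tr}x\operatorname{tr}y-\operatorname{tr}(xy)$ of the determinant. Its isotropic vectors are the matrices of rank $\le1$. We have
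$$xy+yx=\operatorname{tr}(x)y+\operatorname{tr}(y)x-\langle x,y\rangle,\qquad\langle[x,y],z\rangle=\operatorname{vol}(1,x,y,z),\tag{4.1.1}$$
where the volume form $\operatorname{vol}$ is unimodular on the self-dual lattice $M_2(\mathbb Z_p)$. The first identity is polarized Cayley–Hamilton. For the second, the left side is alternating, vanishes if an argument is $1$, and equals $-1$ on $(E_{12},E_{21},E_{11})$.

If $g=1+m\in P$ is a reflection, then $m^2=\operatorname{tr}(m)m$ and $p\mid\operatorname{tr}m$. Hence $\log g\in\mathbb Z_p^\times m$, and
$$\operatorname{Ad}(g)-\operatorname{Ad}(g^{-1})=\frac{2+\operatorname{tr}m}{1+\operatorname{tr}m}\operatorname{ad}(m).$$
Let $\mathfrak p_0$ be the span of these $m$, that is, of the rank $1$ elements of $\mathfrak p$. It is a $P$-stable lattice of rank $4$, and the last formula shows that it is a Lie sublattice. So $P_0:=\exp\mathfrak p_0$ is the open normal subgroup generated by the reflections in $P$.

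**Proposition 4.2.** *For every open pro-$p$ subgroup $P\subset G$, there is a rectangular pro-$p$ group $P_1=1+\mathfrak p_1=\exp\mathfrak p_1\subset G$, stable under the normalizer of $P$, with the following properties.*

(a) *The lattice $\mathfrak p_1$ is an orthogonal sum of two rescaled hyperbolic planes. There is an $e_4\in\mathfrak p_1$ with $\mathfrak p_1=\mathfrak p_0+\mathbb Z_pe_4$ and $\mathfrak p_1\cap e_4^\perp\subset\mathfrak p_0$.*

(b) *The group $P_0$ is normal in $P_1$, the quotient is cyclic of some order $p^j$, and $\det P_0\subset1+p^j\mathbb Z_p$.*

(c) *For every line $L$, we have $\mathfrak p_1=\mathfrak p_0+(\mathfrak p_1\cap\operatorname{Hom}(V,L))$ and $P_1=P_0P_1(L)$.*

(d) *We have $P\cap P_1=P_0$, and every reflection in $PP_1$ lies in $P_1$.*

*Proof. Step 1. Construction.* Since $\mathfrak p_0$ is spanned by isotropic vectors, the least valuation $a$ of its pairings is attained on two of them. They span an orthogonal direct summand, for which we choose an orthogonal basis $e_1,e_2$. We have $a\ge1$ because the elements of $\mathfrak p$ are topologically nilpotent.

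By Witt cancellation, the complement contains isotropic vectors. It therefore has an orthogonal basis $e_3,p^je_4$, where $j\ge0$ and $\det e_3=-\det e_4$ has valuation $b\ge a$. We let $\mathfrak p_1$ be the span of $e_1,\dots,e_4$, so that (a) holds. The elementary divisors of $\mathfrak p_0^\vee/\mathfrak p_0$ have exponents $a,a,b,b+2j$, and $\mathfrak p_1=\mathfrak p_0+p^{b+j}\mathfrak p_0^\vee$. Thus $\mathfrak p_1$ is canonical.

*Step 2. The group structure.* Write $1=\sum c_ie_i$ and $(a_1,\dots,a_4):=(a,a,b,b)$. By (4.1.1), the $e_m$-coordinate of $[e_i,e_{i'}]$ vanishes for $m\in\{i,i'\}$. If $\{i,i',l,m\}=\{1,2,3,4\}$, this coordinate has valuation $\operatorname{val}c_l+a+b-a_m$. The brackets of $e_1,e_2,e_3$ lie in $\mathfrak p_0$, so
$$\operatorname{val}c_l\ge j-a\quad(l\le3),\qquad\operatorname{val}c_4\ge-a.$$
It follows that $p^a\cdot 1\in\mathfrak p_1$ and $[\mathfrak p_1,\mathfrak p_1]\subset\mathfrak p_0$.

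Since $\operatorname{tr}e_l=c_l\langle e_l,e_l\rangle$, we get $\operatorname{val}\operatorname{tr}e_l\ge j$ for $l\le3$ and $\operatorname{val}\operatorname{tr}e_4\ge b-a$. In particular, $\operatorname{tr}\mathfrak p_0\subset p^j\mathbb Z_p$. We claim that $\operatorname{tr}\mathfrak p_1\subset p\mathbb Z_p$. For $j=0$, this holds because $\mathfrak p_1\subset\mathfrak p$. If $j\ge1$ and $\operatorname{tr}e_4$ were a unit, then $b=a$ and $\operatorname{val}c_4=-a$. The sum $2=\sum c_l\operatorname{tr}e_l$ would then have valuation $-a$, which is absurd.

By (4.1.1), $\mathfrak p_1$ is now closed under multiplication. Its elements have trace and determinant in $p\mathbb Z_p$, so $x^n\in p^{\lfloor(n-1)/2\rfloor}\mathfrak p_1$ for $x\in\mathfrak p_1$. Hence $P_1:=1+\mathfrak p_1$ is a pro-$p$ group equal to $\exp\mathfrak p_1$, and (b) follows.

Write isotropic bases of the two hyperbolic planes as tensors in $V^*\otimes V$. If the first is $\phi_1\otimes u_1,\ \phi_2\otimes u_2$, then the second consists of multiples of $\phi_1\otimes u_2$ and $\phi_2\otimes u_1$. So $\mathfrak p_1=\phi_1\otimes N_1\oplus\phi_2\otimes N_2$ for lattices $N_i\subset V$, and $P_1$ is rectangular for the basis dual to $\phi_1,\phi_2$.

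*Step 3. Isotropic planes.* We claim that $\mathfrak p_1\cap\Pi$ surjects onto $\mathfrak p_1/\mathfrak p_0$ for every totally isotropic plane $\Pi\subset\operatorname{End}V$. The $e_4$-coordinate is the pairing with $y:=e_4/\langle e_4,e_4\rangle$. If it vanished modulo $p$ on the direct summand $\mathfrak p_1\cap\Pi$, then $y-py'\in\Pi^\perp=\Pi$ for some $y'\in\mathfrak p_1^\vee$. But $p^b\langle\ ,\ \rangle$ is integral on $\mathfrak p_1^\vee$ and $p^b\langle y,y\rangle$ is a unit, so $y-py'$ is not isotropic. The claim follows.

The planes $\operatorname{Hom}(V,L)$ give (c). The planes $\{x:xv=0\}$ give $\mathfrak p_1v=\mathfrak p_0v$ for all $v$, so $P_1\subset G$.

For (d), an element of $P\cap P_1$ differs from an element of $P_0$ by a reflection in $P$, so it lies in $P_0$. Similarly, $PP_1=PP_1(L)$, so $(PP_1)(L)=P(L)P_1(L)\subset P_1$. ∎

To compare the corresponding rings, we need a computation in codimension $1$.

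**Lemma 4.3.** *Let $Q\subset G$ be a pro-$p$ group containing $G_r$, let $v\in\Lambda$ be primitive, and put $L:=\mathbb Q_pv$.*

(a) *At $(X_v)$, the different of $A_r/R_Q$ is generated by the integer $[Q(L):G_r(L)]$.*

(b) *If $f\in\operatorname{Frac}(A_r)^\times$ satisfies $gf/f\in\mu_{p^r}$ for all $g\in Q$, then its order at $(X_v)$ is that of an element of $\operatorname{Frac}R_Q$.*

*Proof.* Let $B$ be the strict Henselization of $A_r$ described in 3.1(3), and put $I:=Q(L)$. Then $B^I$ is a strict Henselization of $R_Q$. Define $U\subset1+p\mathbb Z_p$ and $n$ as in §2.2. By Lemma 2.3(a), every cocycle $U\to\mu_{p^\infty}$ that is trivial on $1+p^r\mathbb Z_p$ is the coboundary of an element of $\mu_{p^r}$. So $t:=\theta t_r^{p^r/n}$ is $I$-invariant for some $\theta\in\mu_{p^r}$.

The ring $B$ is obtained from $(C\otimes\mathcal O_U)[t]$ by extending scalars to $\mathcal O[\zeta_{p^r}]$ and extracting a $(p^r/n)$-th root of a unit. It is free of rank $[I:G_r(L)]$ over this subring, which is therefore regular and equal to $B^I$. Each of the two steps has its degree as its different. This proves (a).

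For (b), we divide $f$ by a power of $t_r$ to make it invariant under the unipotent part of $I$. We then divide by an element of $\mu_{p^r}$ to make it invariant under $I$. Neither operation changes its order. ∎

**Proposition 4.4.** *Put $R_0:=R_{P_0}$ and $R_1:=R_{P_1}$, and let $\tau$ generate $P_1/P_0$. There is a $w\in1+\mathfrak m_{R_0}$ with $\tau w=\zeta_{p^j}w$, and*
$$u:=w^{p^j}\in R_1,\qquad R_0=\bigoplus_{0\le i<p^j}R_1w^i.$$
*The normalizer of $P$ in $G$ permutes the summands, so it commutes with the projection $R_0\to R_1$.*

*Proof.* By Proposition 4.2(b), $\zeta:=\zeta_{p^j}$ lies in $R_0$. Since $\det\tau\equiv1\bmod p$, the integer $p^j$ divides $\sum_{i<p^j}(\det\tau)^i$. So $\zeta$ has norm $1$, and Hilbert's Theorem 90 gives a $w\in\operatorname{Frac}(R_0)^\times$ with $\tau w=\zeta w$. If $j\ge1$, the same computation shows that $\tau^{p^{j-1}}$ moves $w$. Thus $w$ generates the field extension.

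The divisor of $w$ is invariant. By Lemma 4.3(b) and étaleness away from $p$, it is pulled back from $R_1$. Since $R_1$ is regular, hence factorial, we may scale $w$ into $1+\mathfrak m_{R_0}$.

By Lemma 4.3(a) and Proposition 4.2(c), the different of $R_0/R_1$ at each prime above $p$ is generated by $[P_1(L):P_0(L)]=p^j$. This is also the different of $R_1[w]$. So the free $R_1$-module $R_1[w]$ agrees with $R_0$ in codimension $1$, and hence everywhere.

Finally, the summands consist of $0$ and the elements $f$ with $\gamma f/f\in\mu_{p^j}$ for all $\gamma\in P_1$. They are indexed by the resulting cocycles, so the normalizer permutes them. ∎

## 5. The classification

We turn to the necessity in Theorem 1.5. There are two ways in which a pro-$p$ group $P$ may differ from $P_1$: we may have $P\ne P_0$ or $P_0\ne P_1$. The first leads to the groups $\Delta_\kappa$, and the second to $\Sigma$.

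**5.1. The setup.** Suppose that $K\not\supset\mathrm{SL}_2(\mathbb Z_p)$. For $p\ge5$, no proper closed subgroup of $\mathrm{SL}_2(\mathbb Z_p)$ surjects onto $\mathrm{SL}_2(\mathbb F_p)$ [Ser89, IV.3.4, Lemma 3]. Applied to the commutator subgroup, this shows that $K\bmod p$ does not contain $\mathrm{SL}_2(\mathbb F_p)$. So $K\bmod p$ lies in a Borel subgroup or has order prime to $p$ [Ser72, Proposition 15]. Therefore
$$K=P\rtimes W\qquad\text{with $P$ pro-$p$ and }p\nmid\#W.$$

We apply §4 to $P$ and set $T:=T(R_1)$. By Proposition 4.2(d), the group
$$\bar K:=K/P_0=KP_1/P_1=\bar P\rtimes W,\qquad\bar P:=P/P_0,$$
acts faithfully on $R_1$. Its inertia groups at height $1$ primes have order prime to $p$. By the Schur–Zassenhaus theorem, they consist of $\bar P$-conjugates of reflections in $W$. If $R_K$ is regular, then Lemma 3.2 shows that these conjugates generate $\bar K$. In that case $W$ is generated by its reflections.

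**Proposition 5.2.** *If $R_K$ is regular and $P\ne P_0$, then $K$ is conjugate to some $\Delta_\kappa$ or $\pm\Delta_\kappa$.*

*Proof. Step 1. A trace identity.* Let $\rho$ be the number of $\bar P$-conjugates of nontrivial reflections in $W$. By tameness and Lemma 2.1(b), the different of $R_1/R_1^{\bar K}$ is generated by a product $D$ of at most $\rho$ parameters. Moreover, $p/D\in\mathfrak m_{R_1}$, because a prime with ramification index $e>1$ divides $p$ at least $e$ times.

The inclusion $R_1^{\bar K}\to R_K$ splits by Proposition 4.4. The inclusion $R_K\to R_0$ splits because $R_0$ is free over the regular ring $R_K$. Hence $R_1^{\bar K}\to R_1$ has a linear retraction, which means that some element of $D^{-1}R_1$ has $\bar K$-trace $1$.

Let $g\in\bar P$ have order $p^l$. We factor the trace through $\langle g\rangle$ and use $\sum_ig^i\equiv(g-1)^{p^l-1}\bmod p$. This shows that
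$$(g-1)^{p^l-1}f\in R_1^\times\qquad\text{for some }f\in D^{-1}R_1.\tag{5.2.1}$$

*Step 2. An inequality.* On the parameters $x_v$ of $R_1$, the group $\Theta$ acts in $T$ through characters $\psi^{p^i}$. These characters are faithful, and they agree on $\Theta_{p-1}$.

Suppose that $\Theta_e$ acts on $T$ by scalars and that $g$ acts trivially on $T$. Choose generators $x,y$ of $\mathfrak m:=\mathfrak m_{R_1}$ that are $\Theta_e$-eigenvectors. Then $gx-x$ and $gy-y$ lie in $\mathfrak m^2$ and have the same character as $x$ and $y$. Their leading forms have degrees $\equiv1\bmod e$, so they lie in $\mathfrak m^{e+1}$. Consequently $g-1$ raises the $\mathfrak m$-adic order by at least $e$ on $R_1$, and then also on its fraction field. By (5.2.1),
$$\rho\ge(p^l-1)e.\tag{5.2.2}$$

*Step 3. Counting reflections.* For a nontrivial reflection $s\in W$, decompose $\mathfrak p=\mathfrak t_s\oplus\mathfrak a_s$ into its diagonal and antidiagonal parts in an eigenbasis of $s$. The quotient $\mathfrak a_s/(\mathfrak a_s\cap\mathfrak p_0)$ is cyclic, because $\mathfrak a_s\cap\mathbb Q_pE_{12}\subset\mathfrak p_0$. If $s^2\ne1$, this quotient vanishes, because $s$ then separates $E_{12}$ from $E_{21}$. Since $\exp(\mathfrak p_0+\mathfrak t_s)$ centralizes $s$ modulo $P_0$, the order of the quotient bounds the number of $\bar P$-conjugates of $s$.

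Choose $s$ for which this order $p^l$ is largest, and let $m\in\mathfrak a_s$ generate the quotient. Then $g:=\exp m$ has order $p^l$ in $\bar P$. We have $l\ge1$, since otherwise $\bar K=W$. If $\nu$ is the number of nontrivial reflections in $W$, then $\rho\le\nu p^l$. The reflections in $W$ attached to a given line modulo $p$ form a group that embeds into $\mathbb F_p^\times$, so $\nu\le(p+1)(p-2)$.

If $W$ were nonabelian, it would act irreducibly on $T$. Then $\bar P$ would act trivially and $\Theta$ by scalars, and (5.2.2) would give
$$(p+1)(p-2)p^l\ge(p^l-1)(p^2-1).$$
This says that $p^l\le p-1$, which is false. So $W$ is diagonal in the eigenbasis of $s$. Its nontrivial reflections have order $2$ because $l\ge1$. Thus $\nu\le2$.

For $p\ge5$, we have $2p^l<(p^l-1)(p-1)$. By (5.2.2) with $e=p-1$, the element $g$ must act on $T$ as a nontrivial unipotent. The group $\Theta$ commutes with it, so $\Theta$ acts by scalars. Now (5.2.2) applied to $g^p$ gives
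$$2p^l\ge(p^{l-1}-1)(p^2-1),$$
which forces $l=1$. Every nontrivial reflection in $W$ inverts $g$ and has at most $p$ conjugates, so these conjugates lie in $\langle g\rangle W$. Hence $\bar K=\langle g\rangle\rtimes W$.

*Step 4. The shape of $P_1$.* Choose a basis of $V$ for which $P_1$ is rectangular. For one of its vectors $v$, the class of $x_v$ in $T$ is not an eigenvector of $g$. Then $x_v$ and $gx_v=x_{gv}$ generate $\mathfrak m$. By Proposition 3.3, $P_1$ is rectangular for $v,gv$.

Put $N:=\mathfrak p_1v$. The relation $g^2v=\operatorname{tr}(g)gv-\det(g)v$ has unit coefficients, so rectangularity gives $g^2N=gN+N$. Comparing volumes, we get $gN=N$. Therefore
$$\mathfrak p_1=\operatorname{Hom}(\Lambda_1,N),\qquad\Lambda_1:=\langle v,gv\rangle.$$
The lattice $\mathfrak p_1$ determines $\Lambda_1$ and $N$ up to homothety, so both are $K$-stable. Since $\operatorname{tr}\mathfrak p_1\subset p\mathbb Z_p$, we have $N\subset p\Lambda_1$.

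In a $W$-eigenbasis $v_1,v_2$ of $\Lambda_1$, write $N=\langle p^\alpha v_1,p^\beta v_2\rangle$. The antidiagonal matrix $m=\log g$ is integral, and modulo $p$ it is nonzero and nilpotent. After reordering and rescaling the basis, we have
$$m=E_{12}+\kappa E_{21}\qquad\text{with }p\mid\kappa.$$
From $pm\in\mathfrak p_1$ we get $\alpha=1$ and $p^\beta\mid p\kappa$. If $p^\beta\mid\kappa$, then $1+E_{12}$ would be a reflection in $PP_1\setminus P_1$, contrary to Proposition 4.2(d). Hence
$$\mathfrak p_1=\langle pE_{11},\ pE_{12},\ p\kappa E_{21},\ p\kappa E_{22}\rangle.$$

Since $[m,e_4]\in\mathfrak p_1\cap e_4^\perp$, Proposition 4.2(a) gives $[m,\mathfrak p_1]\subset\mathfrak p_0$. So $\mathfrak p_0$ contains
$$pm+[m,pE_{11}]=2p\kappa E_{21}\qquad\text{and}\qquad[m,pE_{12}]=p\kappa E_{22}-\kappa\cdot pE_{11}.$$
Thus $\mathfrak p_1\cap\operatorname{Hom}(V,\mathbb Q_pv_2)\subset\mathfrak p_0+p\mathfrak p_1$. By Proposition 4.2(c) and Nakayama's lemma, $P_0=P_1$.

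*Step 5. The group $W$.* The exponential series shows that $g$ agrees modulo $P_1$ with the element $g$ in the proof of Proposition 3.5, whose notation we adopt. If $s_1\in W$, then $K$ is $\Delta_\kappa$ or $\pm\Delta_\kappa$.

Otherwise $W=\langle s_2\rangle$, and we may take $D=\prod_ig^iy$. This element is $g$-invariant, so by (5.2.1) it lies in the ideal generated by $(g-1)R_1$. Choose $\Theta$-eigenvectors $x',y'$ congruent to $x,y$ modulo $\mathfrak m^2$. The character argument of Step 2, applied to (3.5.1), shows that $gx'-x'$ and $gy'-y'$ lie in $(x')+\mathfrak m^{p^2}$. So $D$ lies in this ideal. But the leading form of $D$ has degree $p$ and is prime to $x$, a contradiction. ∎

**Proposition 5.3.** *If $P=P_0\ne P_1$, then $R_K$ is regular if and only if $K$ is conjugate to $\Sigma$.*

The group $\Sigma$ does satisfy the hypothesis. Indeed, $\mathfrak s$ is spanned by rank $1$ matrices, so for $\Sigma$ we have $P=P_0$, $P_1=G_1$, and $j=1$.

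*Proof. Step 1. The character of $w$.* Choose a $W$-eigenvector $e\in\mathfrak p_1$ that generates $\mathfrak p_1/\mathfrak p_0$, and let $\eta$ be its character. We take $\tau=\exp e$ in Proposition 4.4. Then
$$R_0/\mathfrak m_{R_1}R_0=k[z]/(z^{p^j}),\qquad z:=w-1.$$
We have $\tau^iw=\zeta_{p^j}^{i'}w$ with $i'\equiv i\bmod p$. For $s\in W$, it follows that $sw\in R_1^\times w^{i}$ with $i\equiv\det(s)/\eta(s)\bmod p$. So $W$ acts on $(z)/(z^2)$ through
$$\epsilon:=\det/\eta.$$
The group $\Theta_{p+1}$ commutes with $\tau$ and fixes $\zeta_{p^j}$. It therefore preserves $R_1w$ and acts trivially on $(z)/(z^2)$. We replace $z\in R_0$ by its projection to the $(\epsilon,1)$-eigenspace of $W\times\Theta_{p+1}$.

*Step 2. If $R_K$ is regular, then $W':=\ker\epsilon$ is generated by reflections and contains an element with an eigenvalue of order $p+1$.* Let $n<p$ be the order of $\epsilon$. The image of $\mathfrak m_{R_K}$ in $k[z]/(z^{p^j})$ lies in $(z^n)$, so $z^n$ is a parameter of $R_K$. Hence $R_K[z]$ is regular and equals $R_{PW'}$, with $z$ as a parameter. By §5.1, $W'$ is generated by reflections.

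Complete $z$ to a system of parameters $z,z'$ with $z'$ a $\Theta_{p+1}$-eigenvector. A generator $\lambda$ of $\Theta_{p+1}$ acts trivially on $R_{PW'}/(z')$. Let $\mathfrak q\subset A_r$ be a prime above $(z')$. The group $PW'$ is transitive on such primes, and the decomposition group induces all automorphisms of the residue extension. So for some $h\in PW'$, the element $h\lambda$ preserves $\mathfrak q$ and acts trivially on $A_r/\mathfrak q$.

The space $T(A_r/\mathfrak q)$ is a nonzero quotient of $\Lambda\otimes k$. Thus $\psi(\lambda)^{-1}$ is an eigenvalue of $h\bmod p$. A conjugate $\omega\in W'$ of the prime-to-$p$ part of $h$ is as required.

*Step 3. The shape of $K$.* We continue to assume that $R_K$ is regular. We have $\mathbb Z_p[\omega]\simeq\mathbb Z_{p^2}$, and we identify $\Lambda$ with this ring. Conjugation by $\omega$ acts on $\mathbb Q_{p^2}\sigma$ as multiplication by $\omega^2$, which is not in $\mathbb Q_p$ because $p\ge5$. So the eigenvector $e$ lies in $\mathbb Q_{p^2}$. It is not scalar, because $\eta=\det$ on the nontrivial reflection group $W'$.

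Consequently $W$ normalizes $\mathbb Q_p(e)=\mathbb Q_{p^2}$. The nontrivial reflections in this normalizer are the $\xi\sigma$ with $\xi$ of norm $1$. After adjusting the identification by Hilbert's Theorem 90, we obtain
$$W=\mu_{p+1}\rtimes\langle\sigma\rangle,\qquad\operatorname{tr}e=0,\qquad\epsilon=1.$$

Let $e_0\in\mathbb Z_{p^2}^\times$ have trace $0$. The orthogonal summands of $\operatorname{End}\Lambda=\mathbb Z_p\oplus\mathbb Z_pe_0\oplus\mathbb Z_{p^2}\sigma$ are pairwise nonisomorphic irreducible $W$-modules modulo $p$. So $\mathfrak p_0$ and $\mathfrak p_1$ are sums of multiples of them. The last summand is anisotropic. Proposition 4.2(a) and the uniqueness of Jordan decompositions then force the three multiples in $\mathfrak p_1$ to agree. For some $i\ge1$, we therefore have
$$P_1=G_i,\qquad\mathfrak p_0=p^i\mathfrak s\oplus p^{i+j}\mathbb Z_pe_0.\tag{5.3.1}$$
Moreover, $j\le i$ by Proposition 4.2(b). For $i=1$, this gives $K=\Sigma$.

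*Step 4. A group of this shape has regular $R_K$ if and only if $i=1$.* Since $\epsilon=1$, the group $W\times\Theta_{p+1}$ preserves $R_1w$. By averaging, we may assume that it fixes $w$. With $S:=A_i^W$, we get
$$R_K=S[w]/(w^{p^j}-u).$$
By Lemma 2.1(b), $S$ is regular, with parameters $f,f'$ whose leading forms in $A_i$ are coprime of degrees $2$ and $p+1$. So $R_K$ is regular if and only if $u-1\notin\mathfrak m_S^2$. We may take $f,f'$ to be $\Theta_{p+1}$-eigenvectors, with characters $\psi^2\ne1$ and $1$. Since $u$ is fixed by $\Theta_{p+1}$,
$$u-1\equiv cf'\pmod{\mathfrak m_S^2}\qquad\text{for some }c\in k.$$

We test $c$ on the canonical lift. Let $F_r$ be the field generated over $\operatorname{Frac}\mathcal O$ by the $p^r$-torsion of the Lubin–Tate group of $\mathbb Z_{p^2}$ [LT65]. A $\mathbb Z_{p^2}$-linear level structure gives compatible $\mathbb Z_{p^2}^\times$-equivariant surjections from the $A_r$ to the rings of integers of the $F_r$. The ring $S$ maps into $F:=F_i^{\mu_{p+1}}$, whose absolute ramification index is $e_F=(p-1)p^{2i-2}$.

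The image of $f$ has order at least $p+1>2$ in $F_i$. So the leading form of $f$ vanishes in the tangent direction of this point, and that of $f'$ does not. Hence $f'$ maps to a uniformizer of $F$. If $\bar u$ denotes the image of $u$, then $c\ne0$ if and only if $\bar u-1$ is a uniformizer of $F$.

The image of $w^{p^{j-1}}$ is a $p$-th root of $\bar u$ that lies in $F_{i+1}$. It does not lie in $F_i$, because $\tau\in1+p^i\mathbb Z_{p^2}$ moves it. The extension $F_{i+1}/F_i$ has the single ramification break $p^{2i}-1$, and $F_i/F$ is tame of degree $p+1$. The cyclic extension $F(\bar u^{1/p})/F$ therefore has break $(p^{2i}-1)/(p+1)$.

By Kummer theory, this break equals $pe_F/(p-1)-n$, where $n$ is the largest order in $F$ of $\bar u\xi^p-1$ over all units $\xi$. We have $n=1$ exactly when $\bar u-1$ is a uniformizer. Solving for $n$ gives
$$n=p^{2i-1}-\frac{p^{2i}-1}{p+1}=\frac{p^{2i-1}+1}{p+1},$$
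which equals $1$ if and only if $i=1$. ∎

*Proof of Theorem 1.5.* By §3.1, the question is the regularity of $R_K$. The four conditions are sufficient by Corollary 3.4 and Propositions 3.5 and 5.3.

Conversely, suppose that $R_K$ is regular and that (i) fails. If $P\ne P_0$, then (iii) holds by Proposition 5.2. If $P=P_0\ne P_1$, then (iv) holds by Proposition 5.3. Otherwise $P=P_1$ is rectangular, and (ii) holds by Lemma 3.2. The assertions for $p=2,3$ are Corollary 3.4 and Lemma 3.2. ∎

**Remark 5.4.** The restriction $p\ge5$ cannot simply be dropped. Let $p=3$, let $S_3$ act on $\Lambda=\mathbb Z_3^3/\mathbb Z_3(1,1,1)$, and put $K:=S_3\cdot G_r$ with $r\ge2$. The proof of Proposition 3.5 applies with $P_1=G_r$, $v_1=(1,-1,0)$, and $v_2=(0,0,1)$, so $R_K$ is regular. However, no reflection in $K$ maps to a $3$-cycle, so the image in $S_3$ of a rectangular subgroup has order at most $2$. Thus (ii) fails. The image modulo $3$ rules out (i) and (iv), and the determinant rules out (iii).
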